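\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\def\K{\mathbb{K}}
\def\calS{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{A short proof of the theorem on lines of full rank matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\K$ be a field, let $n \geq p \geq 2$, and let $N$ be an $n$ by $p$ matrix over $\K$ of rank less than $p$.
De Seguins Pazzis proved that every linear space of $n$ by $p$ matrices of codimension at most $n-2$ contains a matrix $A$
such that the whole line $A+\K N$ consists of rank $p$ matrices.

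We give a short and self-contained proof of this theorem. It proceeds by an induction on affine spaces of square matrices,
under the hypothesis that the polynomial $\det(M+tN)$ is zero for some member $M$ of the space.
\end{abstract}

\section{Introduction}

We work over an arbitrary field $\K$, and $t$ is an indeterminate.
We write $\Mat_{n,p}(\K)$ for the space of $n$ by $p$ matrices, $\Mat_n(\K)$ when $p=n$, and $E_{i,j}$ for the matrix units.
Vectors of $\K^n$ are columns. For a column $x$, the space of rows $f$ with $fx=0$ is denoted by $x^\bot$;
for a row $g$, the space of columns $y$ with $gy=0$ is denoted by $g^\bot$.
Products involving a set are taken elementwise: for instance $Sx=\{Mx \mid M \in S\}$ and $y\,x^\bot=\{yf \mid f \in x^\bot\}$.

The study of the ranks that occur in a large space of matrices begins with the following result \cite{Dieudonne}.

\begin{theo}[Dieudonn\'e]\label{dieudonnetheorem}
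For $n \geq 1$, every affine subspace of $\Mat_n(\K)$ of codimension at most $n-1$ contains an invertible matrix.
\end{theo}

Flanders \cite{Flanders} obtained a version for linear spaces of rectangular matrices and for all ranks, over large enough fields.
Meshulam \cite{Meshulam} extended it to all fields, and affine versions are proved in \cite{affpres,skew}.

In \cite{lines}, de Seguins Pazzis asked for a whole line of full rank matrices, with a prescribed direction $N$.
When no constraint is imposed, a cyclic permutation provides such a line. This is the square case of Lemma 2 of \cite{lines}.

\begin{lemma}\label{cyclelemma}
Let $0 \leq r<n$, and set $Z:=E_{1,n}+\sum_{j=1}^{n-1} E_{j+1,j}$ and $J_r:=I_r \oplus 0_{n-r}$.
Then $\det(Z+tJ_r)=(-1)^{n+1}$. Consequently, for each singular $N \in \Mat_n(\K)$ there is a matrix $A$ such that
$\det(A+tN)$ is a non-zero constant.
\end{lemma}

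\begin{proof}
The last column of $Z+tJ_r$ is the first standard basis vector. Removing it, along with the first row, leaves an upper triangular matrix
with ones on the diagonal. This gives the determinant. For the consequence, write $N=PJ_rQ$ with $P,Q$ invertible and take $A:=PZQ$.
\end{proof}

The main theorem of \cite{lines} says that $n-2$ linear constraints can be imposed on $A$.

\begin{theo}[de Seguins Pazzis]\label{maintheorem}
Let $n \geq p \geq 2$. If $S$ is a linear subspace of $\Mat_{n,p}(\K)$ of codimension at most $n-2$, and $N \in \Mat_{n,p}(\K)$
has rank less than $p$, then some $A \in S$ satisfies $\rk(A+\lambda N)=p$ for all $\lambda \in \K$.
\end{theo}

The matrix $N$ need not lie in $S$. As observed in \cite{lines}, the bound is sharp: the matrices whose first column vanishes below its top entry
form a space of codimension $n-1$, and the conclusion fails for this space and $N=E_{1,1}$.

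The only earlier proof that we know of is the original one. It consists of three successive inductions: for square matrices with $\rk N=n-1$,
for square matrices with smaller $\rk N$, and for rectangular matrices. The first and longest of them relies on the classification of spaces
of operators of rank at most $1$ and on a lemma about quadratic forms over the field with two elements.
Our proof uses only the rank theorem and elementary facts on determinants. It goes through the following statement.

\begin{theo}\label{affinetheorem}
Let $n \geq 2$, let $N \in \Mat_n(\K)$, and let $\calS$ be an affine subspace of $\Mat_n(\K)$ of codimension at most $n-2$.
Suppose that $\det(M_0+tN)=0$ in $\K[t]$ for some $M_0 \in \calS$. Then some $A \in \calS$ is such that $A+\lambda N$ is invertible for all $\lambda \in \K$.
\end{theo}

This is a special case of the auxiliary Theorem 6 of \cite{lines}, and the gain lies in the choice of the hypothesis.
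It is automatic for a linear subspace and a singular $N$, it is invariant under transposition,
and it passes to the smaller matrices of the induction whatever the rank of $N$.
Moreover, it is easy to produce further matrices $M$ with $\det(M+tN)=0$, and in a minimal counterexample each of them forces
many rank $1$ matrices into the translation space of $\calS$. After two such steps, so many entries are unconstrained that $A$ can be constructed directly.

Several ingredients are borrowed. The use of affine subspaces and the induction by removal of a row and a column come from \cite{lines};
see also \cite{skew}, where a similar induction is combined with a count of rank $1$ matrices.
For a single pencil, this removal is the classical deflation step, as in \cite{VanDooren}.
Our Lemma \ref{deflationlemma} is the dimension count behind Claim 2 of \cite{lines}, made sharper by one unit, and
our Case 2 is a shortened form of the argument for Claim 3 of that article.
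The new points are the induction hypothesis, Claims \ref{columnclaim} and \ref{blockclaim} below, which deal with all ranks at once,
and the reduction of Case 1 to Dieudonn\'e's theorem.

Section \ref{affinesection} contains the proof of Theorem \ref{affinetheorem} and, for completeness, that of Theorem \ref{dieudonnetheorem}.
Theorem \ref{maintheorem} is deduced in Section \ref{mainsection}.

\section{Proof of Theorem \ref{affinetheorem}}\label{affinesection}

Let $n \geq 2$, and let $\calS$ be an affine subspace of $\Mat_n(\K)$ with translation space $S$.
Take non-zero vectors $x \in \K^n$ and $y \in \calS x$, and extend each of them to a basis of $\K^n$.
A matrix $M$ with $Mx \in \K y$ induces a map $\K^n/\K x \rightarrow \K^n/\K y$, whose matrix we denote by $\overline{M} \in \Mat_{n-1}(\K)$.
Consider the affine space
$$\calS_{x,y}:=\bigl\{\overline{M} \mid M \in \calS, \; Mx=y\bigr\} \subset \Mat_{n-1}(\K).$$
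If $Mx=y$ and $Nx=0$, then $M+tN$ is block triangular in the chosen bases, with diagonal blocks $1$ and $\overline{M}+t\overline{N}$. Hence
\begin{equation}\label{deflation}
\det(M+tN)=c\,\det\bigl(\overline{M}+t\overline{N}\bigr) \quad \text{for some non-zero $c \in \K$.}
\end{equation}

\begin{lemma}\label{deflationlemma}
We have $\codim \calS_{x,y} \leq \codim \calS$. If equality holds, then $Sx=\K^n$ and $y\,x^\bot \subset S$.
\end{lemma}

\begin{proof}
The map $M \mapsto \overline{M}$ sends $\{M \in S : Mx=0\}$ onto the translation space of $\calS_{x,y}$, with kernel $S \cap y\,x^\bot$. Therefore
$$\dim S=\dim Sx+\dim (S \cap y\,x^\bot)+\dim \calS_{x,y}.$$
Subtract this from $n^2=n+(n-1)+(n-1)^2$, and note that $\dim Sx \leq n$ and $\dim y\,x^\bot=n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dieudonnetheorem}]
We may assume that the given space $\calS$ is not $\Mat_n(\K)$, so that $n \geq 2$. Fix $x \neq 0$.
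The affine space $\calS x$ has positive dimension, so it contains non-zero vectors $y$.
If all of them gave equality in Lemma \ref{deflationlemma}, then $Sx=\K^n$ and $S$ would contain every matrix that annihilates $x$, whence $S=\Mat_n(\K)$.
So some $\calS_{x,y}$ has codimension at most $n-2$. By induction it contains an invertible matrix, and then so does $\calS$.
\end{proof}

We now prove Theorem \ref{affinetheorem} by induction on $n$.
Call a matrix $M$ \emph{good} if $M+\lambda N$ is invertible for all $\lambda \in \K$, and \emph{degenerate} if $\det(M+tN)=0$ in $\K[t]$.
Note that $N$ is singular, because $\det N$ is the coefficient of $t^n$ in $\det(M_0+tN)$.
For $n=2$ we have $\calS=\Mat_2(\K)$, and Lemma \ref{cyclelemma} applies.

Let $n \geq 3$ and suppose, for a contradiction, that $\calS$ has no good element.
All these assumptions also hold for the transposed pair $(\calS^T,N^T)$.
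In the three claims that follow, $x$ is any non-zero column with $Nx=0$, and $g$ is any non-zero row with $gN=0$.

\begin{claim}\label{degenerateclaim}
Let $M \in \calS$ be degenerate.
\begin{enumerate}
\item[(a)] We have $(Mx)\,x^\bot \subset S$. If $Mx \neq 0$, then $Sx=\K^n$.
\item[(b)] We have $g^\bot (gM) \subset S$. If $gM \neq 0$, then $gS=\Mat_{1,n}(\K)$.
\end{enumerate}
\end{claim}

\begin{proof}
For (a), we may assume that $y:=Mx$ is non-zero. By \eqref{deflation}, relative to $\overline{N}$ the space $\calS_{x,y}$ has a degenerate element and no good one.
The induction hypothesis gives $\codim \calS_{x,y} \geq n-2$, so equality holds in Lemma \ref{deflationlemma}.
Statement (b) is (a) for the transposed pair.
\end{proof}

\begin{claim}\label{columnclaim}
We have $Sx=\K^n$, and there is a non-zero row $f \in x^\bot$ such that $\K^n f \subset S$.
\end{claim}

\begin{proof}
Some $M \in \calS$ satisfies $Mx=0$: either $M_0$ does, or $Sx=\K^n$ by Claim \ref{degenerateclaim}(a).
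Pick a column $w$ with $gw=1$. Since $\dim w\,x^\bot=n-1>\codim S$, there is a non-zero $f \in x^\bot$ with $wf \in S$.

The matrices $M$ and $M+wf$ of $\calS$ both annihilate $x$, so both are degenerate.
By Claim \ref{degenerateclaim}(b), the space $S$ includes $g^\bot(gM)$ and $g^\bot(gM+f)$, and hence $g^\bot f$.
As $\K^n=g^\bot+\K w$, we obtain $\K^n f \subset S$.

One of the rows $gM$ and $gM+f$ is non-zero, so Claim \ref{degenerateclaim}(b) also yields $gS=\Mat_{1,n}(\K)$.
The same conclusion for the transposed pair reads $Sx=\K^n$.
\end{proof}

\begin{claim}\label{blockclaim}
We have $y\,x^\bot \subset S$ for all $y \in \im N$.
\end{claim}

\begin{proof}
Take $f$ as in Claim \ref{columnclaim}, and let $z \in \K^n$ satisfy $fz=1$. Choose $M \in \calS$ with $Mx=Nz$.
Replacing $M$ with $M-(Mz)f$, which lies in $\calS$ and has the same value at $x$, we may assume that $Mz=0$. Then
$$(M+tN)(z-tx)=Mz+t\,(Nz-Mx)-t^2Nx=0,$$
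so $M$ is degenerate, and Claim \ref{degenerateclaim}(a) gives $(Nz)\,x^\bot \subset S$.
The vectors $z$ with $fz=1$ span $\K^n$, and the claim follows by linearity.
\end{proof}

It remains to construct a good element of $\calS$.

\vskip 3mm
\noindent \textbf{Case 1: $\rk N \leq n-2$.} \\
If $N=0$, use Theorem \ref{dieudonnetheorem}. Otherwise, pick a non-zero $y \in \im N$ and linearly independent $x,x' \in \Ker N$.
Since $x^\bot+(x')^\bot=\Mat_{1,n}(\K)$, Claim \ref{blockclaim} shows that $S$ contains every matrix with range in $\im N$.

We have $y \in \calS x$ by Claim \ref{columnclaim}, and $\calS_{x,y}$ has codimension at most $n-2$ in $\Mat_{n-1}(\K)$.
Theorem \ref{dieudonnetheorem}, applied to $\calS_{x,y}$, therefore provides an invertible $M \in \calS$ with $Mx=y$.
The space $U:=M^{-1}(\im N)$ has the same dimension as $\im N$, and $N$ is not injective on $U$ because $x \in U$.
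By Lemma \ref{cyclelemma}, there is a linear map $a : U \rightarrow \im N$ such that $a+\lambda N_{|U}$ is injective for all $\lambda \in \K$.

Extend $a-M_{|U}$ to a linear map $B : \K^n \rightarrow \im N$. Then $M+B \in \calS$.
If $(M+B+\lambda N)u=0$, then $Mu \in \im N$, that is $u \in U$; thus $(a+\lambda N_{|U})u=0$, and $u=0$.
So $M+B$ is good.

\vskip 3mm
\noindent \textbf{Case 2: $\rk N=n-1$.} \\
After changing bases, $N=J_{n-1}$ and $x$ is the last standard basis vector $e_n$.
The row of Claim \ref{columnclaim} is then $f=\begin{bmatrix} L_0 & 0 \end{bmatrix}$ with $L_0 \neq 0$. Write the elements of $\calS$ as
$$M=\begin{bmatrix} P & C \\ L & d \end{bmatrix} \quad \text{with $P \in \Mat_{n-1}(\K)$.}$$
By Claims \ref{columnclaim} and \ref{blockclaim}, the pair $(C,d)$ takes all possible values, and $M$ stays in $\calS$ when we change $P$ arbitrarily
or add a multiple of $L_0$ to $L$.

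If $\# \K=2$, take $C=0$, $d=1$, and for $P$ the companion matrix of $t^{n-1}+t+1$.
Then $\det(M+tN)=t^{n-1}+t+1$ has no root in $\K$, so $M$ is good.

Suppose that $\# \K>2$. It suffices to find $M \in \calS$ with
\begin{equation}\label{target}
d=0, \qquad L \neq 0, \qquad C \neq 0, \qquad LC=0.
\end{equation}
Indeed, there is then a basis $(u_1,\dots,u_{n-1})$ of $\K^{n-1}$ with $u_1=C$, $Lu_{n-1}=1$ and $Lu_i=0$ for $i<n-1$.
Define $P$ by $Pu_{n-1}=0$ and $Pu_i=u_{i+1}$ for $i<n-1$. In the basis $(u_1,\dots,u_{n-1},e_n)$, the matrices $M$ and $N$ become $Z$ and $J_{n-1}$,
so $M$ is good by Lemma \ref{cyclelemma}.

Whenever $L_0C \neq 0$, we can choose $M \in \calS$ with this $C$ and with $d=0$, and then adjust $L$ so that $LC=0$.
If the resulting $L$ is non-zero for some such $C$, we have \eqref{target}. Otherwise,
$$M_C:=\begin{bmatrix} 0 & C \\ 0 & 0 \end{bmatrix} \in \calS \quad \text{whenever $L_0C \neq 0$.}$$
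As $n-1 \geq 2$, there are non-zero columns $C_0$ and $C_1$ with $L_0C_0=0$ and $L_0C_1=1$.
The affine space $\calS$ contains $M_{C_0+\lambda C_1}$ for all $\lambda \neq 0$. These are at least two points of a line, so $\calS$ also contains $M_{C_0}$.
Adding $L_0$ to the lower-left block of $M_{C_0}$ gives a matrix of $\calS$ that satisfies \eqref{target}.

\vskip 3mm
In both cases $\calS$ has a good element. This contradiction proves Theorem \ref{affinetheorem}. \qed

\section{Proof of Theorem \ref{maintheorem}}\label{mainsection}

We add $n-p$ unconstrained columns, setting
$$\calS:=\bigl\{\begin{bmatrix} A & B \end{bmatrix} \mid A \in S, \; B \in \Mat_{n,n-p}(\K)\bigr\}
\quad \text{and} \quad N':=\begin{bmatrix} N & 0 \end{bmatrix} \in \Mat_n(\K).$$
Then $\codim \calS=\codim S \leq n-2$. The matrix $N'$ is singular, so $M_0:=0 \in \calS$ satisfies $\det(M_0+tN')=0$.
Theorem \ref{affinetheorem} gives $A \in S$ and $B$ such that $\begin{bmatrix} A+\lambda N & B \end{bmatrix}$ is invertible for all $\lambda \in \K$.
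Its first $p$ columns are then linearly independent, that is $\rk(A+\lambda N)=p$. \qed

\end{document}
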